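\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Id}{\mathrm I}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Self-Intersection and Projection Degrees of Tropical Fans:\\
the Constant $1/3$ and the Exact Range of Dimensions}
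\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an effective balanced rational $d$-fan $F$ in a lattice of rank $2d$,
let $q(F)$ be its stable self-intersection and $m(F)$ its least degree over
a rank-$d$ quotient. For $d=2$ we prove
\[
 2m(F)\leq M_*(F)\leq2\sqrt{3q(F)},
\]
where $M_*$ is Kalinin's affine spherical mass. Hence
$q(F)\geq\frac13m(F)^2$, which improves Kalinin's constant $4/27$ by the
factor $9/4$. The coefficient $2\sqrt3$ is within $3.1\%$ of optimal. The
best constant in place of $1/3$ is not determined; we show that it is at most
$341/625$, below the value $5/9$ suggested by the planar extremizer. We also
settle in which dimensions such inequalities exist. A bound
$q\geq c\,m^2$ with $c>0$ holds if and only if $d\leq2$. For fans of
complementary dimensions, a bound $\deg(F\cdot G)\geq c\,m(F)m(G)$ holds if
and only if one of the dimensions is one. The counterexamples are rational
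approximations of Galois-conjugate planes.
\end{abstract}

\medskip
\noindent\textbf{Keywords.}
Tropical fans; stable intersection; lattice width; stationary networks;
geometry of numbers.

\section{Introduction}

A convex polygon of lattice width $\omega$ has area at least
$\frac38\omega^2$, by a sharp theorem of Fejes T\'oth and Makai \cite{FTM}.
Passing to normal fans gives a statement that makes sense in every even rank.
For an effective balanced rational $d$-fan $F$ in $N\simeq\Z^{2d}$, set
\[
 q(F)=\deg(F\cdot F),\qquad
 m(F)=\min_{A:N\twoheadrightarrow\Z^d}\deg(A_*F),\qquad
 c_d=\inf_{m(F)>0}\frac{q(F)}{m(F)^2}.
\]
The planar theorem says that $c_1=3/4$.

Kalinin conjectured that $c_2>0$ \cite{KalNagata}, and recently proved
$c_2\geq4/27$ \cite[Theorem~8.1]{Kal}. His proof introduces an affine
spherical mass $M_*$ and shows that
$\sqrt{8/3}\,m\leq M_*\leq3\sqrt{2q}$. He also shows that the upper bound
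for $M_*$ has no analogue for three-fans or for pairs of two-fans
\cite[Examples~10.2 and~12.2]{Kal}. Those examples have $m=0$. They
therefore leave open whether $c_d>0$ for $d\geq3$, and whether mixed
intersection numbers are bounded below by projection degrees.

We improve both halves of Kalinin's comparison and answer both questions.
For two-fans the result is
\begin{equation}\label{eq:intro}
 \boxed{2m(F)\leq M_*(F)\leq2\sqrt{3q(F)},}
\end{equation}
and for the constants $c_d$ we obtain
\begin{equation}\label{eq:intro-c}
 \boxed{\frac13\leq c_2\leq\frac{341}{625},\qquad
 c_d=0\quad\text{for all }d\geq3.}
\end{equation}
The mass, the Gaussian intersection formula, the almost-isotropic position
and the use of the Hodge splitting and of Rankin's constant all come from
\cite{Kal}. We add four steps.
\begin{enumerate}
\item We bound the Gaussian kernel by a tangent line instead of by its
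minimum. Stationarity reduces the new term to the third moment of the link,
which we control by a sum of squares. This gives the right side of
\eqref{eq:intro}.
\item We project $F$ along a single lattice vector. The image is a
hypersurface, and Minkowski's theorem applies to its Newton polytope. A
suitable choice of the vector gives the left side of \eqref{eq:intro}.
\item We prove that the mass is convex on the space of metrics, and compute
examples which limit any further improvement.
\item We construct families of real planes which meet one another, although
no rational plane of complementary dimension meets them all. Their rational
approximations give $c_d=0$ for $d\geq3$ (Theorem~\ref{thm:high}) and
determine the range of the mixed inequality (Theorem~\ref{thm:mixed}).
\end{enumerate}

\section{Conventions and stationary laws}

All fans are rational and balanced, with nonnegative rational weights. For
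a $k$-fan $F$ in a lattice $N$ and a surjection $A:N\to\Z^k$, write
$d_A(F)=\deg(A_*F)=\deg(F\cdot[\ker A_\R])$ and $m(F)=\min_Ad_A(F)$.
A fan $G$ of codimension one is the corner locus of the support function
$h_P$ of a rational polytope $P\subset N_\R^*$, its Newton polytope. The
weights of $G$ are the lattice lengths of the edges of $P$. The top power of
$G$ is the normalized volume of $P$. A one-fan with primitive rays $u_i$ and
weights $w_i$ meets $G$ in degree $\sum w_ih_P(u_i)$; in particular $m(G)$
is the lattice width of $P$. See \cite{MS,JY} for these facts.

Until Section~\ref{sec:mixed}, $F$ is a two-fan and $N$ has rank four. Let
$g$ be a Euclidean metric in which $N$ has covolume one. A facet $\sigma$,
with weight $w_\sigma$ and primitive bivector $p_\sigma$, cuts the unit
sphere in an arc $x(s)$ with unit tangent $t$. As in \cite{Kal}, put
\[
 d\mu_{F,g}=\frac{w_\sigma\norm{p_\sigma}}{2\pi}\,ds,\qquad
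 M_g(F)=\int d\mu_{F,g},\qquad M_*(F)=\inf_gM_g(F).
\]
For $F\neq0$ we view $\nu_{F,g}=\mu_{F,g}/M_g(F)$ as a probability law on
orthonormal pairs $(x,t)$. Write $z=x\wedge t$ and
$\Pi_z^\circ=xx^T+tt^T-\frac12\Id_4$. Primes denote an independent copy, and
$B=\det(x,t,x',t')$. Norms of tensors are Hilbert--Schmidt norms.

We use the following results of Kalinin \cite[Theorems~4.2 and~5.2,
Sections~6 and~7]{Kal}.
\begin{enumerate}
\item[(K1)] For $F\neq0$ one has $q(F)=M_g(F)^2\,\E[B^2J(x\cdot x')]$, where
the integrand is zero if $B=0$, and
\[
 J(c)=\int_{r,\rho>0}r\rho\,e^{-(r^2+\rho^2-2cr\rho)/2}\,dr\,d\rho .
\]
\item[(K2)] If $M_*(F)=0$, then $m(F)=0$. If $M_*(F)>0$, there are metrics
$g_k$ with $M_{g_k}(F)\to M_*(F)$ and, in $g_k$-orthonormal coordinates,
$\E_{\nu_{F,g_k}}(tt^T)\to\Id_4/4$.
\item[(K3)] In the splitting
$\bigwedge^2\R^4=\bigwedge^2_+\oplus\bigwedge^2_-$ one has $z=(X,Y)/\sqrt2$
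with unit vectors $X,Y$, and $2B=X\cdot X'-Y\cdot Y'$. The assignment
$XY^T\mapsto\Pi_z^\circ$ extends to a linear isometry.
\end{enumerate}

\begin{definition}
A probability law on orthonormal pairs $(x,t)$ in $\R^4$ is
\emph{stationary} if
\begin{equation}\label{eq:stat}
 \E\ip{DU(x)t}{t}=\E\ip{U(x)}{x}
\end{equation}
for every polynomial map $U:\R^4\to\R^4$. It is \emph{isotropic} if
$\E(tt^T)=\Id_4/4$.
\end{definition}

The law $\nu_{F,g}$ is stationary. Indeed, the derivative of $\ip{U(x)}t$
along an arc is $\ip{DU(x)t}t-\ip{U(x)}x$. The boundary terms cancel
because balancing gives $\sum w_\sigma\norm{p_\sigma}t_\sigma=0$ for the
outgoing tangents at each vertex.

Suppose that $M_*(F)>0$, and identify each $(N_\R,g_k)$ from (K2)
isometrically with $\R^4$. The space of orthonormal pairs is compact, so a
subsequence of the laws $\nu_k=\nu_{F,g_k}$ converges weakly. We pass to this
subsequence and call its limit $\nu$ the \emph{limit law}. It is stationary
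and isotropic.

\begin{lemma}[Moment identities]\label{lem:moments}
A stationary law satisfies
\[
 \E x=0,\qquad \E(xx^T)=\E(tt^T),\qquad
 \E(x\otimes t\otimes t)=\tfrac12\E(x\otimes x\otimes x),
\]
and $(2j+1)\E[(e\cdot x)^{2j}(e\cdot t)^2]=\E(e\cdot x)^{2j+2}$ for
$e\in\R^4$ and $j\geq0$.
\end{lemma}

\begin{proof}
The first, second and last identities are \eqref{eq:stat} for $U=e_i$,
$U=x_ie_j$ and $U=(e\cdot x)^{2j+1}e$. For $U=x_ix_je_k$ we get
$\E(x_it_jt_k)+\E(x_jt_it_k)=\E(x_ix_jx_k)$. This equation and its two cyclic
shifts give the third identity.
\end{proof}

\section{The third moment and the Gaussian kernel}

Fix a stationary isotropic law, and put
\[
 C=\E(x\otimes x\otimes x),\qquad
 W(z)=\tfrac12\left(XX^T-\tfrac13\Id_3\right)\oplus
 \tfrac12\left(YY^T-\tfrac13\Id_3\right),
\]
\[
 \tau=\norm C^2,\qquad \lambda=\norm{\E W(z)}.
\]
The tensor $C$ is symmetric. It is trace-free because $\norm x=1$ and
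$\E x=0$. Its contractions with one, two and three vectors are a matrix
$C(u)$, a vector $C(u,v)$ and a number $C(u,v,w)$.

\begin{lemma}[Weighted transversality]\label{lem:weighted}
One has $\E B^2=\frac16+\lambda^2$ and
$\E[B^2\,(x\cdot x')]\geq-\frac98\tau$.
\end{lemma}

\begin{proof}
By (K3),
\[
 B^2=\tfrac16+\ip{W(z)}{W(z')}-\tfrac12\ip{\Pi_z^\circ}{\Pi_{z'}^\circ}.
\]
Since $\E\Pi_z^\circ=0$, the first assertion follows; it is the isotropic
case of \cite[Theorem~6.1]{Kal}. Multiplying by $x\cdot x'$ and using
independence gives
\[
 \E[B^2\,(x\cdot x')]=\tfrac16\norm{\E x}^2+\norm{\E(x\otimes W)}^2
 -\tfrac12\norm{\E(x\otimes\Pi_z^\circ)}^2 .
\]
Finally, $\E(x\otimes\Pi_z^\circ)=\frac32C$ by Lemma~\ref{lem:moments}.
\end{proof}

To bound $\tau$ we use the quantity
\[
 K=\ip{C(x,x)}{C(t,t)}-\norm{C(x,t)}^2,
\]
which is the sectional curvature that the Gauss equation assigns to a second
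fundamental form $C$.

\begin{lemma}[Average curvature]\label{lem:curvature}
One has $\E K\leq-\tau/12+\lambda\tau/3$.
\end{lemma}

\begin{proof}
Let $R=\sum_i\bigwedge^2C(e_i)$, so that $K=\ip{Rz}z$. Let $R_\pm$ be the
diagonal blocks of $R+\frac\tau{12}\Id_6$ on $\bigwedge^2_\pm$. If $S$ is
symmetric and trace-free, a computation in an eigenbasis shows that each
diagonal block of $\bigwedge^2S$ has trace $-\norm S^2/4$. Hence $R_+$ and
$R_-$ are trace-free.

The skew matrix of a unit vector $Z\in\bigwedge^2_\pm$ is $L/\sqrt2$, where
$L$ is orthogonal and $L^2=-\Id_4$. Thus
$\ip{(\bigwedge^2S)Z}Z=\frac14\ip S{LSL^T}$. Let $L_i$ be $L$ acting on the
$i$-th factor of $(\R^4)^{\otimes3}$. Then
\[
 \ip{RZ}Z=\eta/4,\qquad\text{where }\eta=\ip C{L_2L_3C}.
\]
By symmetry of $C$ we have $\norm{(L_1+L_2+L_3)C}^2=3\tau-6\eta$. The
eigenvalues of the skew operator $L_1+L_2+L_3$ have modulus $1$ or $3$, so
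$-\tau\leq\eta\leq\tau/3$. The eigenvalues of $R_\pm$ therefore lie in
$[-\tau/6,\tau/6]$. If three numbers in $[-1,1]$ have sum zero, their squares
have sum at most $2$. Consequently $\norm{R_+\oplus R_-}\leq\tau/3$.

Isotropy and (K3) give $\E(XY^T)=0$, so $\E(zz^T)=\frac16\Id_6+\E W$. Hence
\[
 \E K+\frac\tau{12}=\ip{R_+\oplus R_-}{\E W}\leq\frac{\lambda\tau}3.
 \qedhere
\]
\end{proof}

\begin{theorem}[Third-moment bound]\label{thm:third}
Every stationary isotropic law satisfies
\[
 \boxed{\tau\leq\frac{5+8\lambda}{65}.}
\]
\end{theorem}

\begin{proof}
Write
\[
 C(x,x)=\alpha x+\gamma t+n_0,\quad
 C(x,t)=\gamma x+\beta t+n_1,\quad
 C(t,t)=\beta x+\delta t+n_2,
\]
with each $n_i$ orthogonal to $x$ and $t$. By Lemma~\ref{lem:moments},
$\E\alpha=\tau$ and $\E\beta=\tau/2$. The $2\times2$ blocks of $C(x)$ and
$C(t)$ on $\{x,t\}^\perp$ have traces $-(\alpha+\beta)$ and
$-(\gamma+\delta)$. Therefore
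\begin{align*}
 \norm{C(x)}^2&\geq\alpha^2+\beta^2+\tfrac12(\alpha+\beta)^2+2\gamma^2
 +2\norm{n_0}^2+2\norm{n_1}^2,\\
 \norm{C(t)}^2&\geq\gamma^2+\delta^2+\tfrac12(\gamma+\delta)^2+2\beta^2
 +2\norm{n_1}^2+2\norm{n_2}^2.
\end{align*}
By isotropy, each left side has mean $\tau/4$. Next,
\[
 K=\alpha\beta+\gamma\delta+n_0\cdot n_2-\beta^2-\gamma^2-\norm{n_1}^2.
\]
Equation \eqref{eq:stat} with $U(x)=C(x,C(x,x))$ shows that
\begin{align*}
 D&=2\norm{C(x,t)}^2+\ip{C(x,x)}{C(t,t)}-\norm{C(x,x)}^2\\
 &=\alpha\beta+\gamma\delta+n_0\cdot n_2+2\beta^2+\gamma^2+2\norm{n_1}^2
 -\alpha^2-\norm{n_0}^2
\end{align*}
has mean zero. Set $\Theta=24\norm{C(x)}^2+4\norm{C(t)}^2+24K-3D$.
Lemma~\ref{lem:curvature} gives $\E\Theta\leq(5+8\lambda)\tau$. On the other
hand, the four displayed formulas add up to
\begin{align*}
 \Theta\geq{}&(39\alpha^2+45\alpha\beta+14\beta^2)
 +(27\gamma^2+25\gamma\delta+6\delta^2)\\
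 &+(51\norm{n_0}^2+21\,n_0\cdot n_2+8\norm{n_2}^2)+26\norm{n_1}^2.
\end{align*}
The forms in parentheses have discriminants $-159$, $-23$ and $-1191$, so
they are positive definite. Keep only the first and apply Jensen's
inequality:
\[
 \E\Theta\geq\left(39+\tfrac{45}2+\tfrac{14}4\right)\tau^2=65\tau^2 .
\]
Thus $65\tau^2\leq(5+8\lambda)\tau$, which proves the theorem.
\end{proof}

\begin{proposition}[Mass and self-intersection]\label{prop:upper}
If $M_*(F)>0$, then $q(F)\geq M_*(F)^2/12$.
\end{proposition}

\begin{proof}
The function $J$ is convex, since its integrand is convex in $c$. It is the
derivative of the Gaussian quadrant integral $\arccos(-c)/\sqrt{1-c^2}$, so
\[
 J(c)=\frac1{1-c^2}+\frac{c\arccos(-c)}{(1-c^2)^{3/2}}\qquad(|c|<1).
\]
Its tangent at $c=-1/2$ is $\theta+(4\theta-\frac83)c$, where
$\theta=4\pi/(9\sqrt3)$. As $\theta=0.8061\ldots$ and
$4\theta-\frac83=0.5578\ldots$, we obtain $J(c)\geq\frac45+\frac59c$ on
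$[-1,1)$.

Insert this bound in (K1) for the metrics $g_k$. The integrand is now a
polynomial, so we may pass to the limit law. Lemma~\ref{lem:weighted} and
Theorem~\ref{thm:third} give
\[
 \frac{q(F)}{M_*(F)^2}
 \geq\frac45\left(\frac16+\lambda^2\right)-\frac58\tau
 \geq\frac2{15}-\frac5{104}+\frac45\lambda^2-\frac\lambda{13}
 \geq\frac2{15}-\frac{135}{2704}.
\]
Since $135/2704<1/20$, the last number exceeds $1/12$.
\end{proof}

\section{Projection degrees and Minkowski's theorem}

For a law $\nu$ and a nonzero vector $u$, define
\[
 \Psi_\nu(u)=1-\E_\nu\left[\xi^2+\frac{\xi^4}3+\frac{\xi^6}5\right],
 \qquad \xi=\frac{x\cdot u}{\norm u}.
\]
The next lemma uses a classical way of bounding lattice width: Minkowski's
theorem is applied to the polar of the difference body, as in \cite{Makai}.

\begin{lemma}[Projection along one vector]\label{lem:onevector}
For $F\neq0$, every volume-one metric $g$ and every primitive $u\in N$,
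\begin{equation}\label{eq:onevector}
 m(F)^3\leq\frac3{4\pi}\norm u^2\,\Psi_{\nu_{F,g}}(u)^3M_g(F)^3.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be the orthogonal projection onto $u^\perp$. The lattice
$\varphi(N)\simeq N/\Z u$ has covolume $1/\norm u$, and $\varphi_*F$ has
codimension one in it. Let $P$ be its Newton polytope, and put
$b(v)=h_P(v)+h_P(-v)$. Every rank-two quotient of $\varphi(N)$ is a quotient
of $N$. Hence $b(v)\geq m(F)$ for all nonzero $v\in\varphi(N)$.

Let $\bar b$ be the mean of $b$ over the unit sphere. The mean-width formula
in three-space \cite[Chapter~4]{Schneider} says that $4\pi\bar b$ is the
sum, over the edges of $P$, of the length times the angle of the normal cone.
A cone of $\varphi_*F$ with weight $w$ and primitive bivector $p$ is normal
to an edge of length $w\norm p\norm u$. By the definition of push-forward
weights,
\[
 \bar b=\frac{\norm u}{4\pi}\sum_\sigma w_\sigma\norm{\varphi p_\sigma}
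 \operatorname{angle}(\varphi\sigma)
 =\frac{\norm u}2\int
 \frac{\norm{\varphi x\wedge\varphi t}^2}{\norm{\varphi x}^2}\,d\mu_{F,g}.
\]
Here we used that $\varphi x$ has angular speed
$\norm{\varphi x\wedge\varphi t}/\norm{\varphi x}^2$. With
$\eta=t\cdot u/\norm u$, the integrand is almost everywhere equal to
\[
 1-\frac{\eta^2}{1-\xi^2}\leq1-\eta^2(1+\xi^2+\xi^4).
\]
Lemma~\ref{lem:moments} now gives
$0\leq\bar b\leq\frac12\norm u\,\Psi_{\nu_{F,g}}(u)M_g(F)$.

We may assume $m(F)>0$, so that $b$ is a norm. The open ball $\{b<m(F)\}$
contains no nonzero point of $\varphi(N)$. By Minkowski's theorem its volume
is at most $8/\norm u$. By polar coordinates and Jensen's inequality its
volume is at least $\frac{4\pi}3(m(F)/\bar b)^3$. Thus
$m(F)^3\leq6\bar b^3/(\pi\norm u)$, and \eqref{eq:onevector} follows.
\end{proof}

We will choose $u$ among the three sides of a lattice triangle.

\begin{lemma}[Averaging over a triangle]\label{lem:triangle}
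Let a non-obtuse triangle in $\R^2$ have area $\Delta/2$, side vectors $u_j$
and opposite angles $A_j$. Put $k_j=\cot A_j$, $\Sigma=k_1+k_2+k_3$ and
$\rho_j=k_j\norm{u_j}^2/(2\Delta)$. Then $\sum\rho_j=1$, and there is
$\varepsilon\geq0$ such that
\[
 \Sigma^2\geq3+\tfrac89\varepsilon^2,\qquad
 \sum_j\rho_j\frac{(v\cdot u_j)^4}{\norm{u_j}^4}
 \geq\frac{3-\varepsilon}8\norm v^4\quad(v\in\R^2).
\]
\end{lemma}

\begin{proof}
We start from Selling's identity $\sum k_ju_ju_j^T=\Delta\Id_2$. To check it,
evaluate both quadratic forms on the three side normals, using
$\norm{u_1}^2=\Delta(k_2+k_3)$ and its analogues. Let $\theta_j$ be the
argument of $u_j$, and put $\zeta_j=e^{2i\theta_j}$. The identity says that
$\sum\rho_j=1$ and $\sum\rho_j\zeta_j=0$. Set
$\varepsilon=|\sum\rho_j\zeta_j^2|$. The second inequality then follows from
$8\cos^4\phi=3+4\cos2\phi+\cos4\phi$.

Let $s_1,s_2,s_3$ be the elementary symmetric functions of the $\zeta_j$.
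Then $\zeta_j^2=s_1\zeta_j-s_2+s_3\bar\zeta_j$, so
$\varepsilon=|s_2|=|s_1|$. Put $\kappa=k_1k_2k_3$. From
$\sum_{i<j}k_ik_j=1$ we get $\prod(1+k_j^2)=(\Sigma-\kappa)^2$, and hence
\[
 \varepsilon^2=3+2\sum\cos2A_j=1-8\prod\cos A_j
 =\frac{\Sigma-9\kappa}{\Sigma-\kappa}.
\]
Schur's inequality $\Sigma^3+9\kappa\geq4\Sigma$ bounds the numerator by
$\Sigma(\Sigma^2-3)$. Since $9\kappa\leq\Sigma$, the denominator is at least
$8\Sigma/9$. This proves the first inequality.
\end{proof}

\begin{lemma}[Choice of the vector]\label{lem:choice}
Let $\nu$ be stationary and isotropic. Every lattice of covolume one in
$\R^4$ contains a primitive vector $u$ with
$\norm u^2\Psi_\nu(u)^3\leq\pi/6$.
\end{lemma}

\begin{proof}
Put $y=y(u)=4\E\xi^4\in[0,1]$. Since $\E\xi^2=1/4$, the Cauchy--Schwarz
inequality gives $\E\xi^6\geq y^2/4$. Thus $\Psi_\nu(u)\leq\frac34(1-a)$,
where $a=y/9+y^2/15\leq8y/45$. Using $(1-a)^3\leq1-3a+3a^2$ and then
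$y^2\geq\frac23y-\frac19$, we find
\begin{equation}\label{eq:cube}
 \Psi_\nu(u)^3\leq\frac{27}{64}\left(1-\frac y3-\frac{y^2}{10}\right)
 \leq\frac{27}{64}\left(\frac{91}{90}-\frac{2y}5\right).
\end{equation}

By Rankin's theorem $\gamma_{4,2}=3/2$ \cite{Rankin}, the lattice has a
saturated rank-two sublattice of covolume $\Delta\leq\sqrt{3/2}$. A reduced
basis of it, with suitable signs, spans a non-obtuse triangle with primitive
sides $u_1,u_2,u_3$. Let $v$ be the projection of $x$ to this plane. Then
$\E\norm v^2=1/2$, so $\E\norm v^4\geq1/4$. Lemma~\ref{lem:triangle} gives
$\sum\rho_jy(u_j)\geq(3-\varepsilon)/8$. By \eqref{eq:cube},
\[
 \Sigma\min_j\norm{u_j}^2\Psi_\nu(u_j)^3
 \leq2\Delta\sum_j\rho_j\Psi_\nu(u_j)^3
 \leq\frac{27}{64}\Delta\,\frac{155+9\varepsilon}{90}.
\]
The Cauchy--Schwarz inequality gives
\[
 (155+9\varepsilon)^2\leq\left(\frac{155^2}3+\frac{729}8\right)
 \left(3+\frac89\varepsilon^2\right)\leq8100\,\Sigma^2.
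\]
The minimum is therefore at most $\frac{27}{64}\sqrt{3/2}<0.52<\pi/6$.
\end{proof}

\section{The improved sandwich and the universal bound}

\begin{theorem}[Mass comparison]\label{thm:main}
For every effective balanced rational two-fan $F$ in a lattice of rank four,
\[
 \boxed{2m(F)\leq M_*(F)\leq2\sqrt{3q(F)},}\qquad\text{and hence}\qquad
 \boxed{q(F)\geq\frac13m(F)^2.}
\]
\end{theorem}

\begin{proof}
By (K2) we may assume $M_*(F)>0$. The upper bound for $M_*$ is
Proposition~\ref{prop:upper}. For the lower bound, apply
Lemma~\ref{lem:choice} to the limit law $\nu$ and to the image of $(N,g_k)$
in $\R^4$. This gives primitive vectors $u_k$ with
$\norm{u_k}^2\Psi_\nu(u_k)^3\leq\pi/6$. They are bounded, because
$\Psi_\nu\geq1-\frac14(1+\frac13+\frac15)>0$. The moments of $\nu_k$ converge
to those of $\nu$, so $\Psi_{\nu_k}\to\Psi_\nu$ uniformly. By
Lemma~\ref{lem:onevector},
\[
 m(F)^3\leq\frac3{4\pi}\left(\frac\pi6+o(1)\right)M_{g_k}(F)^3
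 \longrightarrow\frac18M_*(F)^3.\qedhere
\]
\end{proof}

For integral fans this gives $m\leq\lfloor\sqrt{3q}\rfloor$. The first two
examples below attain this bound for $q=1$ and $q=5$.

\section{Convexity of the mass and limits on the constants}

\begin{proposition}[Isotropic metrics minimize]\label{prop:convex}
If $\nu_{F,g}$ is isotropic, then $M_g(F)=M_*(F)$.
\end{proposition}

\begin{proof}
Let $H$ be symmetric and trace-free, put $h=e^{\eta H}$, and let
$f(\eta)=M_{h^*g}(F)$. Every volume-one metric lies on such a curve. The
transformation rule for the mass element and the first variation in
\cite[proof of Theorem~5.2]{Kal}, together with $\E(xx^T)=\E(tt^T)$, give
\[
 f'(\eta)=2\int\frac{\norm{hx\wedge ht}^2\ip{Hhx}{hx}}{\norm{hx}^4}
 \,d\mu_{F,g}.
\]
Put $a=\ip{Hx}x$, $b=\ip{Ht}t$ and $c=\ip{Hx}t$. With all integrals taken
against $\mu_{F,g}$, we get $f''(0)=4\int(\norm{Hx}^2+ab-a^2)$. Equation
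\eqref{eq:stat} for $U=\ip{Hx}xHx$ gives $\int2c^2=\int(a^2-ab)$. Hence
\[
 4\int\norm{Hx}^2=\int\left(3\norm{Hx}^2+\norm{Ht}^2\right)
 \geq\int(3a^2+b^2+4c^2)=\int(5a^2-2ab+b^2),
\]
and $f''(0)\geq\int(a+b)^2\geq0$. This computation does not use isotropy, so
it applies at every point of the curve. Thus $f$ is convex, and isotropy
gives $f'(0)=0$.
\end{proof}

\begin{example}[The standard tropical plane]
Let $H_0$ be the corner locus of $\max_ib_i$ on
$\Z^5/\Z\mathbf1$, where $\mathbf1=(1,\ldots,1)$. The fan $F_0=H_0\cdot H_0$
has $q(F_0)=1$. Its symmetric metric is isotropic. The mass in this metric is
computed in \cite[Example~11.1]{Kal}, where minimality is left open.
Proposition~\ref{prop:convex} gives
\[
 M_*(F_0)=\frac{10\sqrt3}{\pi5^{1/4}}\arccos\sqrt{\frac38}=3.3615\ldots.
\]
So the best coefficient in place of $2\sqrt3=3.4641\ldots$ is at least
$3.3615$.
\end{example}

\begin{example}[The root lattice]\label{ex:root}
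Make the same construction on the index-five sublattice
$A_4=\{b\in\Z^5:\sum b_i=0\}$. Then $q=5$. A basis of a saturated rank-two
sublattice is a $5\times2$ matrix, and the corresponding degree is the
normalized area of the convex hull of its rows. This lattice polygon has the
origin in its interior, so its normalized area is at least $3$. Equality
holds for $\Span(e_0-e_1,e_0-e_2)$. Thus $q/m^2=5/9$.
\end{example}

The corner locus of $\max_ib_i$ on $A_2$ attains $c_1=3/4$, so one might
expect $c_2=5/9$. This is false.

\begin{proposition}\label{prop:example}
There is an integral two-fan with $q=341$ and $m=25$. In particular,
$c_2\leq341/625<5/9$.
\end{proposition}

\begin{proof}
On $N=\Z^5/\Z\mathbf1$ define $(Lb)_i=3b_i+2b_{i-1}-2b_{i+1}$, with indices
modulo $5$. The squared singular values of $L$ on $\mathbf1^\perp$ are
$19\pm2\sqrt5$, each occurring twice. Hence $L(N)$ has index $341$. Let $H$
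be the corner locus of $\max_i(Lb)_i$, and put $F=H\cdot H$. Then $q(F)=341$.

A saturated rank-two sublattice is given by a configuration
$b=(b_0,\ldots,b_4)$ of points which affinely generate $\Z^2$. Its plane
meets $F$ in degree $a(Lb)$, where $a$ is the normalized area of the convex
hull. Let $T_{ijk}\geq0$ be the normalized areas of the ten triangles of a
configuration, and put $n=\sum T_{ijk}^2$.

We claim that $n\leq4a^2$ for every configuration. Since $T_{ijk}\leq a$, it
suffices to show $\sum T_{ijk}\leq4a$. Suppose one point lies in the hull of
the others. The sum is convex in this point, so we may move it onto another
point. The bound follows because the four triangles of four points have total
area $2a$. For a convex pentagon, let $x_i$ be the areas of the triangles on
three consecutive vertices. Then $\sum T_{ijk}=5a-\sum x_i$. Gauss's pentagon
formula $a^2-a\sum x_i+\sum x_ix_{i+1}=0$ \cite{SVV} gives $\sum x_i\geq a$.
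This proves the claim.

By the Cauchy--Binet formula, $n(b)$ is five times the squared norm of the
bivector defined by $b$ in $\mathbf1^\perp$. Thus
$n(Lb)\geq(19-2\sqrt5)^2n(b)>211\,n(b)$. If $n(b)\geq11$, then
$4a(Lb)^2>2321>48^2$, so the integer $a(Lb)$ is at least $25$.

Now let $n(b)\leq10$. The $T_{ijk}$ have greatest common divisor one, so one
of them equals $1$. Let $\beta,\beta'\in\Z^3$ be the barycentric coordinates
of the other two points with respect to this triangle. Then
\[
 n(b)=(1+\norm\beta^2)(1+\norm{\beta'}^2)-(\beta\cdot\beta')^2.
\]
Each of $\beta,\beta'$ must be a permutation of $(1,0,0)$, $(1,1,-1)$ or
$(2,-1,0)$. The pairs with $n(b)\leq10$ give a unimodular triangle with
repeated vertices, a unit square with a doubled vertex, or a triangle of
normalized area $2$ with a doubled edge midpoint. Since $L$ commutes with
cyclic shifts, it remains to check the following planes. The entries are the
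values of $a(Lb)$.
\[
\begin{array}{l|cccccc}
 jk&12&13&14&23&24&34\\ \hline
 \Span(e_j,e_k)&25&25&25&25&25&25\\
 \Span(e_0,e_j+e_k)&31&25&31&31&25&31\\
 \Span(e_0+e_j,e_0+e_k)&34&40&48&30&36&35\\
 \Span(e_0,e_j-e_k)&39&44&42&39&33&35
\end{array}
\]
Hence $m(F)=25$.
\end{proof}

\section{Mixed intersection: the exact range}\label{sec:mixed}

From now on $N=\Z^n$ with $n=k+l$. Call a finite family of decomposable
vectors $z_i\in\bigwedge^k\R^n$ \emph{separating} if
\[
 \sum_i|\alpha(z_i)|\geq1
 \quad\text{for every nonzero decomposable }\alpha\in\textstyle\bigwedge^kN^*.
\]
The planes of the $z_i$ need not be rational.

\begin{lemma}[Rational approximation]\label{lem:approx}
Let $(z_i)$ and $(z_j')$ be separating families of degrees $k$ and $l$, with
$z_i\wedge z_j'=0$ for all $i,j$. Then there are effective integral fans
$F_h,G_h$ of dimensions $k,l$, for $h=1,2,\ldots$, such that
\[
 m(F_h)\geq h^k,\qquad m(G_h)\geq h^l,\qquad
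 \deg(F_h\cdot G_h)=O(h^{n-1}).
\]
If the two families coincide, one may take $F_h=G_h$.
\end{lemma}

\begin{proof}
For an integral decomposable $z$, let $[z]$ be its complete plane, weighted
by the greatest common divisor of its coordinates; put $[0]=0$. Then
$\deg([z]\cdot[z'])=|z\wedge z'|$. If $\alpha$ is the wedge of the rows of a
surjection $A$, then $d_A([z])=|\alpha(z)|$.

Write $z_i$ as a wedge of $k$ vectors, multiply each by $h$, and round it to
a nearest lattice point. The wedge $z_{i,h}$ of the rounded vectors is
integral and decomposable. There is an integer $C$, independent of $h$, with
$\sum_i\norm{z_{i,h}-h^kz_i}_\infty\leq Ch^{k-1}$. Put
\[
 F_h=\sum_i[z_{i,h}]+Ch^{k-1}\sum_{|I|=k}[e_I].
\]
The coordinate planes make up for the rounding error:
\[
 d_A(F_h)=\sum_i|\alpha(z_{i,h})|+Ch^{k-1}\norm\alpha_1
 \geq h^k\sum_i|\alpha(z_i)|\geq h^k.
\]
Define $G_h$ in the same way. In $\deg(F_h\cdot G_h)$ the only terms of order
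$h^n$ are $h^n|z_i\wedge z_j'|$, and these vanish.
\end{proof}

We obtain separating families from Galois conjugates. Using the norm to keep
an algebraic subspace away from rational ones is the idea of Liouville's
inequality, which Schmidt applied to subspaces \cite{Schmidt}. Here the
conjugate planes must also meet one another. The next lemma gives the freedom
needed to arrange this.

\begin{lemma}[Minors of conjugates]\label{lem:field}
For every odd prime $p$ there is a cyclic extension $E\subset\R$ of $\Q$ of
degree $p$, with Galois generator $\sigma$, having the following property. If
$a_1,\ldots,a_k\in E$ are linearly independent over $\Q$ and $S\subset\Z/p$
has $k$ elements, then
$\det(\sigma^sa_j)_{s\in S,\,j\leq k}\neq0$.
\end{lemma}

\begin{proof}
Chebotar\"ev's theorem states that all square minors of
$(e^{2\pi irs/p})_{r,s\in\Z/p}$ are nonzero \cite{SL}. By Dirichlet's
theorem there is a prime $\ell\equiv1\pmod p$ dividing none of their norms.
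Then, for every $\eta\in\mathbb F_\ell^\times$ of order $p$, all square
minors of $(\eta^{rs})$ are nonzero.

Let $E$ be the subfield of degree $p$ in the $\ell$-th cyclotomic field. It
is real because $p$ is odd, and it is totally and tamely ramified at $\ell$.
Let $\val$ be the valuation with $\val(\ell)=p$, and let $\varpi\in E$ be a
uniformizer. The residue $\eta$ of $\sigma\varpi/\varpi$ has order $p$
\cite[Chapter~IV, \S2]{Serre}. Since $\sigma$ acts trivially on the residue
field, $\sigma^sa/a$ has residue $\eta^{s\val(a)}$ for every $a\neq0$.

A rational change of basis multiplies the determinant by a nonzero number.
We use one to make the $\val(a_j)$ distinct modulo $p$. Expand elements in the
$\Q$-basis $1,\varpi,\ldots,\varpi^{p-1}$. The nonzero terms of an expansion
have distinct valuations modulo $p$. So if $\val(a_1)\equiv r$, with
$0\leq r<p$, then $\varpi^r$ occurs in $a_1$. Subtract rational multiples of
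$a_1$ to remove $\varpi^r$ from $a_2,\ldots,a_k$, and continue inductively.

Now $\det(\sigma^sa_j)/\prod a_j$ has residue $\det(\eta^{s\val(a_j)})$,
which is nonzero.
\end{proof}

\begin{lemma}[Planes from difference sets]\label{lem:difference}
Let $p\geq n$ be an odd prime, and let $S,T\subset\Z/p$ have $k$ and $l$
elements, with $S-T=\Z/p$. Then there are families as in
Lemma~\ref{lem:approx}. They coincide if $S=T$.
\end{lemma}

\begin{proof}
Take $E$ from Lemma~\ref{lem:field}. Let $v\in E^n$ have algebraic integer
coordinates which are linearly independent over $\Q$. For $r\in\Z/p$ put
\[
 z_r=\bigwedge_{s\in S}\sigma^{r+s}v,\qquad
 z_r'=\bigwedge_{s\in T}\sigma^{r+s}v.
\]
Every translate of $S$ meets every translate of $T$. Thus $z_r$ and $z'_{r'}$
have a common factor, and their wedge vanishes.

Write a nonzero decomposable $\alpha\in\bigwedge^kN^*$ as
$\xi_1\wedge\cdots\wedge\xi_k$ with $\xi_j\in N^*$. The numbers
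$a_j=\xi_j(v)$ are linearly independent over $\Q$. Hence
$\alpha(z_0)=\det(\sigma^sa_j)$ is a nonzero algebraic integer, and
$\alpha(z_r)=\sigma^r\alpha(z_0)$. Its norm gives
$\prod_r|\alpha(z_r)|\geq1$, so $(z_r)$ is separating. The same argument
applies to $(z_r')$.
\end{proof}

\begin{theorem}[Range of the mixed inequality]\label{thm:mixed}
Let $k,l\geq1$. There is $c>0$ such that
\[
 \deg(F\cdot G)\geq c\,m(F)m(G)
\]
for all effective $k$-fans $F$ and $l$-fans $G$ in $\Z^{k+l}$ if and only if
$\min(k,l)=1$.
\end{theorem}

\begin{proof}
The case $k=1$ is a standard argument from the geometry of numbers. Let $F$
have primitive rays $u_i$ with weights $w_i$. We may assume $m(G)>0$, so the
Newton polytope $P$ of $G$ has full dimension. After translating $P$, John's
theorem gives a Euclidean norm with $\norm v\leq h_P(v)\leq n\norm v$.
Minkowski's theorem gives primitive $v\in N$ and $\xi\in N^*$ with
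$\norm v\norm\xi\leq n$. Then $m(G)\leq2n\norm v$, and
\[
 m(F)\leq\tfrac12\sum w_i|\xi(u_i)|
 \leq\tfrac12\norm\xi\sum w_ih_P(u_i)=\tfrac12\norm\xi\deg(F\cdot G).
\]
So $c=n^{-2}$ works. The case $l=1$ is symmetric.

For $k,l\geq2$ it suffices to find families as in Lemma~\ref{lem:approx}.
Suppose first that $n\geq5$. Bertrand's postulate gives a prime strictly
between $r$ and $2r-2$ for every integer $r\geq4$. Hence there is a prime $p$
with $n\leq p<2n-4\leq kl$. Apply Lemma~\ref{lem:difference} to
\[
 S=\{0,1,\ldots,k-1\},\qquad T=\{0,-k,\ldots,-(l-1)k\}.
\]

For $k=l=2$ we use the two rulings of the quadric
$x_1^2+x_2^2=3(x_3^2+x_4^2)$. For each $\epsilon=\pm1$, take the four
bivectors
\begin{align*}
 z^\epsilon_{a,b}
 &=\bigl(\sqrt3(ae_1+be_2)+e_3\bigr)\wedge
 \bigl(\sqrt3(-be_1+ae_2)+\epsilon e_4\bigr)\\
 &=3e_{12}+\epsilon e_{34}+\sqrt3\,a(\epsilon e_{14}-e_{23})
 +\sqrt3\,b(e_{13}+\epsilon e_{24}),
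\end{align*}
where $(a,b)=(\pm1,0),(0,\pm1)$. Expanding gives
$z^+_{a,b}\wedge z^-_{a',b'}=0$. Fix $\epsilon$. The values of an integral
decomposable $\alpha$ on the family are $r_0\pm\sqrt3r_1$ and
$r_0\pm\sqrt3r_2$, with $r_i\in\Z$. If all $r_i$ vanish, then
\[
 \alpha_{34}=-3\epsilon\alpha_{12},\qquad
 \alpha_{23}=\epsilon\alpha_{14},\qquad \alpha_{24}=-\epsilon\alpha_{13},
\]
and the Pl\"ucker relation becomes
$\alpha_{13}^2+\alpha_{14}^2=3\alpha_{12}^2$. Descent modulo $3$ gives
$\alpha=0$. Thus both families are separating.
\end{proof}

\section{Higher-dimensional counterexamples}

For self-intersection we need a single set $S$ with $d$ elements whose
differences cover $\Z/p$, for a prime $p\geq2d$. Two elements have only three
differences, so this is impossible for $d=2$. It is possible for every larger
$d$.

\begin{theorem}[Range of the self-intersection inequality]\label{thm:high}
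For every $d\geq3$ there are effective integral $d$-fans $F_h$ in $\Z^{2d}$,
each a sum of complete rational planes, and a constant $C_d$ such that
\[
 \boxed{m(F_h)\longrightarrow\infty,\qquad
 q(F_h)\leq C_d\,m(F_h)^{2-1/d}.}
\]
Consequently $c_d>0$ if and only if $d\leq2$.
\end{theorem}

\begin{proof}
The differences of the $d$ integers
\[
 0,\qquad 3i+1\quad(0\leq i\leq d-3),\qquad 3d-6
\]
include every integer of absolute value at most $3d-6$. Choose a prime $p$
with $2d\leq p\leq6d-11$. We may take $p=7$ for $d=3$ and $p=11$ for $d=4$,
and Bertrand's postulate provides $p$ for $d\geq5$. Reduce the integers modulo
$p$ and, if necessary, enlarge the result to a set $S$ with $d$ elements.
Then $S-S=\Z/p$.

Lemmas~\ref{lem:difference} and~\ref{lem:approx} give fans with
$m(F_h)\geq h^d$ and $q(F_h)=O(h^{2d-1})$. This proves the displayed
statement, and hence $c_d=0$. The cases $d=1,2$ are \cite{FTM} and
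Theorem~\ref{thm:main}.
\end{proof}

For $d=3$ the set is $S=\{0,1,3\}\subset\Z/7$. The seven limiting
three-planes in $\R^6$ are indexed by the lines of the Fano plane.

\section{Conclusion}

The existence of a quadratic lower bound in terms of projection degrees is
now decided in all dimensions, both for one fan and for a pair. Two-fans in
rank four are the only case in which the self-intersection inequality holds
and its mixed version fails. In that case the optimal constant lies between
$1/3$ and $341/625$, and we have not determined it.
Proposition~\ref{prop:example} shows that the direct analogue of the planar
extremizer does not attain it.

\end{document}
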